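\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QV}{\Q\langle V\rangle}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\glp}{\circledast}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mvec}{\mathbf{m}}
\newcommand{\lvec}{\mathbf{l}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bt}{{\boldsymbol\tau}}
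\newcommand{\bh}{{\boldsymbol\vartheta}}
\newcommand{\Cbi}{C^{\mathrm{bi}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\urit}{urit}
\DeclareMathOperator{\uri}{uri}

\title{On the uri post-Lie structure and its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burmester and K\"uhn showed that their uri product on a free Lie algebra is a post-Lie product, provided that the Bernoulli numbers satisfy the threshold shuffle identities. We prove these identities. We then allow arbitrary coefficients in place of the Bernoulli sums and determine all post-Lie products which arise. Up to weight-graded isomorphism they are the Ihara products, the ari product and the uri product. Even the graded Lie algebras induced by the last two are not isomorphic: a rank in weight $8$ separates them. We also give closed formulas for the Grossman-Larson product of the uri structure and for its dual coproduct, and we prove the conjectured comparison with alternil bimoulds after correcting its normalization.
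\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Post-Lie algebras go back to Vallette \cite{Val07}. They consist of a Lie algebra and a product $\tr$ whose left multiplications are derivations and represent the bracket
\[
\{f,g\}=f\tr g-g\tr f+[f,g].
\]
This is then a second Lie bracket, and its enveloping algebra is described by the Grossman-Larson product $\glp$.

Burmester and K\"uhn \cite{BK25} study the Ihara product $\tr_I$, the ari product $\tr_a$ and the uri product $\tr_u$ on the free Lie algebra $\Lie(V)$, where $V=\{v_0,v_1,v_2,\ldots\}$. Let $\partial$ be the derivation with $\partial v_0=0$ and $\partial v_k=(k-1)v_{k-1}$ for $k\geq1$. All three products have the shape
\begin{equation}\label{eq:shape}
f\tr_\mu v_0=0,\qquad
f\tr_\mu v_a=\sum_{d\geq0}\frac{(-1)^d}{d!}\sum_{|\ba|=a+d}\mu_{a,\ba}\,[v_{\alpha_1},[\cdots[v_{\alpha_n},\partial^df]\cdots]],
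\end{equation}
where $a\geq 1$ and $\ba=(\alpha_1,\ldots,\alpha_n)$ runs over compositions. For $\tr_u$ the multiplicities $\mu_{a,\ba}$ are sums of Bernoulli numbers. The central theorem of \cite[\S5.2]{BK25} says that $\tr_u$ is a post-Lie product if these sums satisfy a conjectural family of quadratic equations, the threshold shuffle identities. In this article we remove that hypothesis, and we decide for every $\mu$ whether \eqref{eq:shape} is a post-Lie product.

\textbf{Multiple $q$-zeta values.} The Ihara bracket is the bracket of Racinet's double shuffle Lie algebra \cite{Rac00}. The uri bracket, proposed by K\"uhn and Schneps, plays this role for the space $\mathfrak{bm}_0$ which Burmester \cite{Bur23} attached to multiple $q$-zeta values. Its depth-graded version is the ari bracket of Ecalle \cite{Eca11}.

\textbf{Recent work.} On bimoulds, the uri bracket is defined by conjugating the ari bracket with an operator that has poles. Burmester, K\"uhn and Schneps \cite{BKS26} proved that it preserves polynomial alternil bimoulds. Bachmann and Kawamura \cite{BKa26} proved this independently, and they showed that $\mathfrak{bm}_0$ is a Lie algebra. Bachmann and Burmester \cite{BB26} constructed the corresponding coproduct on formal multiple Eisenstein series. Their formula lives on a quasi-shuffle algebra and involves a recursively defined bimould.

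The product $\tr_u$ is still called a conjectural post-Lie structure in \cite{BB26}, and we know of no earlier proof of the threshold shuffle identities. Once the dictionary of Section~\ref{sec:bimoulds} is established, the post-Lie property can also be derived from the works just mentioned. Our proof is independent of them. To our knowledge, the classification in Section~\ref{sec:class} and the non-isomorphism in Section~\ref{sec:noniso} have no counterpart in the literature.

The article is arranged as follows.

In Section~\ref{sec:current} we translate the post-Lie identity for $\tr_\mu$ into two conditions on an action of a current algebra. In Section~\ref{sec:uri} we observe that for $\tr_u$ this action is the classical dressing action of a loop algebra, written in logarithmic coordinates.

\medskip\noindent
{\bf Theorem \ref{thm:uri}} \textit{The triple $(\Lie(V),[\cdot,\cdot],\tr_u)$ is a post-Lie algebra.}
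\medskip

Integrating the action gives closed formulas on $\QV$ for $\glp_u$ and its dual coproduct $\Delta_u$ (Theorems~\ref{thm:glp} and~\ref{thm:coprod}), as asked for in \cite{BK25}. We also prove the $k$-level conjecture of \cite[\S4.4]{BK25}.

Section~\ref{sec:class} contains our main result. It parametrizes all solutions $\mu$, and it has the following consequence.

\medskip\noindent
{\bf Theorem \ref{thm:class}} (second part) \textit{Every post-Lie product of the shape \eqref{eq:shape} is isomorphic, by a weight-preserving map, to exactly one of the following: an Ihara product relative to a subset $V_0\subset V$ containing $v_0$, the ari product, or the uri product. The last case occurs if and only if $\mu_{1,(1,1)}\neq0$.}
\medskip

We make no claim about post-Lie products which are not of the shape \eqref{eq:shape}. The cases ari and uri are separated in Section~\ref{sec:noniso}, where we prove more than the classification needs. Write $L_i$ for the part of weight $i$ in $\Lie(V)$.

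\medskip\noindent
{\bf Theorem \ref{thm:noniso}} \textit{We have
\[
\dim\sum_{i=2}^6\{L_i,L_{8-i}\}_u>\dim\sum_{i=2}^6\{L_i,L_{8-i}\}_a .
\]
Hence the ari and uri brackets define non-isomorphic weight-graded Lie algebras, and $\Delta_a$ and $\Delta_u$ define non-isomorphic weight-graded Hopf algebras.}
\medskip

So although the two brackets are conjugate once poles are allowed, no weight-preserving linear map of $\Lie(V)$ conjugates them.

In Section~\ref{sec:bimoulds} we identify $\tr_u$ with the operation $\urit$ on alternil bimoulds. This was conjectured in \cite[\S6.3]{BK25}, and it holds after a correction of signs and scalars.

In Appendix~\ref{app} we deduce the threshold shuffle identities. We also show that they characterize the Bernoulli sums up to one parameter, which is the second conjecture of \cite[\S A.2]{BK25}.

\section{Post-Lie structures from current algebras}\label{sec:current}

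An action of a Lie algebra on a manifold makes the functions with values in that Lie algebra a post-Lie algebra, see \cite{MKL13}. We use a noncommutative version of this construction, and we show that it accounts for all post-Lie products of the shape \eqref{eq:shape}. We work over $\Q$, but any field of characteristic $0$ would do.

\subsection{Multiplicities and their triangle maps}

Put $V_+=V\setminus\{v_0\}$, $L=\Lie(V)\subset\QV$ and $L_+=\Lie(V_+)$. The \emph{weight} is given by $\wt(v_0)=1$ and $\wt(v_k)=k$ for $k\geq1$. The \emph{depth} of a word is its number of letters. We write $(A\mid C)$ for the pairing that makes the words orthonormal, $A_{(1)}\otimes A_{(2)}$ for the coproduct dual to the shuffle product $\shuffle$, and $S$ for the antipode.

A \emph{composition} is a tuple $\ba=(\alpha_1,\ldots,\alpha_n)$ of positive integers. Its length is $\ell(\ba)=n$, its sum is $|\ba|$, and we put $v_\ba=v_{\alpha_1}\cdots v_{\alpha_n}$. For $U\in\QV$ let $\ad_U(y)=U_{(1)}yS(U_{(2)})$. In particular,
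\[
\ad_\ba(y):=\ad_{v_\ba}(y)=[v_{\alpha_1},[\cdots[v_{\alpha_n},y]\cdots]].
\]
The derivation $\partial$ is locally nilpotent. So for $A\in\QV$ we have a polynomial
\[
\widehat A=e^{-z\partial}A=\sum_{d\geq0}\widehat A_d\,z^d .
\]

\begin{Definition}\label{def:mult}
A \emph{multiplicity} is a family $\mu=(\mu_{a,\ba})$ of rational numbers, indexed by integers $a$ and compositions $\ba$, which vanishes unless $1\leq a\leq|\ba|$. We put
\[
U_{a,d}=\sum_{|\ba|=a+d}\mu_{a,\ba}\,v_\ba,\qquad a\geq1,\ d\geq0,
\]
and we call $\mu$ \emph{constant} if $U_{a,d}=0$ for all $a$ and all $d\geq1$. For $f\in L$, let $D_f$ be the derivation with $D_fv_0=0$ and $D_fv_a=\sum_d\ad_{U_{a,d}}(\widehat f_d)$. We set $f\tr_\mu g=D_fg$.
\end{Definition}

This is the product \eqref{eq:shape}. It is graded by the weight and by the number of letters $v_0$. It is a \emph{post-Lie product} if $[D_f,D_g]=D_{\{f,g\}}$ for all $f,g\in L$.

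\begin{Example}\label{ex:three}
We have $\widehat{v_k}=\sum_{l=1}^k(-z)^{k-l}\binom{k-1}{l-1}v_l$ for $k\geq1$. So the coefficients of $e^{-z\partial}$ are the numbers $\mathrm m_{\mathbf k,\lvec}$ of \cite[\S4.1]{BK25}, and the products of \cite[\S\S3--5]{BK25} arise as follows.

(i) Let $v_0\in V_0\subset V$. The \emph{Ihara product} belongs to the multiplicity $\mu^{V_0}$ whose only nonzero values are $\mu^{V_0}_{a,(a)}=1$ for $v_a\notin V_0$.

(ii) The \emph{ari product} belongs to the multiplicity whose only nonzero values are $\mu_{a,(k)}=1$ for $1\le a\leq k$.

(iii) Let $\sum_kB_kx^k/k!=x/(e^x-1)$, and let $\ind_a(\ba)$ be the least $j$ such that $\alpha_1+\cdots+\alpha_j\geq a$. The \emph{uri product} belongs to
\[
\mu^u_{a,\ba}=B_1\big(\ell(\ba),\ind_a(\ba)\big),\qquad B_1(m,n)=\sum_{k=0}^{n-1}\frac{B_k}{k!\,(m-k)!}.
\]
For $t\in\Q$ we put $\mu^t_{a,\ba}=t^{\ell(\ba)-1}\mu^u_{a,\ba}$. Then $t=0$ gives $\tr_a$ and $t=1$ gives $\tr_u$.
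\end{Example}

\subsection{A criterion for the post-Lie identity}

Fix an infinite set $\Xi$ of auxiliary letters, killed by $\partial$, and put $\mathcal L=\Lie(V\cup\Xi)$. Throughout, $\xi$ and $\eta$ are two different letters of $\Xi$. Derivations of $\Q\langle V\cup\Xi\rangle$ act on series in $z$ coefficientwise, and $F'=dF/dz$.

\begin{Definition}
For $F=\sum_dF_dz^d\in\mathcal L[z]$, let $T_F=T^\mu_F$ be the derivation which kills $v_0$ and $\Xi$ and satisfies $T_Fv_a=\sum_d\ad_{U_{a,d}}(F_d)$ for $a\geq1$. We consider the conditions
\begin{align}
[T_{p\xi},T_{q\eta}]&=T_{pq[\xi,\eta]}&&\text{for all }p,q\in\Q[z],\tag{A}\label{eq:A}\\
[\partial,T_{p\xi}]&=T_{p'\xi}&&\text{for all }p\in\Q[z].\tag{B}\label{eq:B}
\end{align}
\end{Definition}

Note that $D_f=T_{\widehat f}$.

\begin{Proposition}\label{prop:criterion}
The product $\tr_\mu$ is a post-Lie product if and only if $\mu$ satisfies \eqref{eq:A} and, in addition, is constant or satisfies \eqref{eq:B}. Moreover, \eqref{eq:B} implies $[\partial,D_f]=0$ for all $f\in L$.
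\end{Proposition}

\begin{proof}
For $F,G\in\mathcal L[z]$ define derivations
\[
R(F,G)=[T_F,T_G]-T_{T_FG-T_GF+[F,G]},\qquad E(F)=[\partial,T_F]-T_{\partial F+F'} .
\]
They kill $v_0$ and $\Xi$. When we evaluate them on $v_a$ by the Leibniz rule, all terms in which a derivation hits a coefficient of $F$ or $G$ cancel. Hence
\begin{equation}\label{eq:subst}
\begin{aligned}
R(F,G)v_a&=\sum_{d,e}\big(R(z^d\xi,z^e\eta)v_a\big)\big|_{\xi=F_d,\ \eta=G_e},\\
E(F)v_a&=\sum_d\big(E(z^d\xi)v_a\big)\big|_{\xi=F_d}.
\end{aligned}
\end{equation}
So \eqref{eq:A} is equivalent to $R=0$, and \eqref{eq:B} to $E=0$. Since $\partial\widehat f+\widehat f\,'=0$, we have $E(\widehat f)=[\partial,D_f]$, which gives the last claim.

For $f,g\in L$ put $K(f,g)=D_f\widehat g-\widehat{D_fg}$. This polynomial has constant term $0$, and its coefficient of $z$ is $[\partial,D_f]g$. By the definitions,
\begin{equation}\label{eq:defect}
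[D_f,D_g]-D_{\{f,g\}}=R(\widehat f,\widehat g)+T_{K(f,g)}-T_{K(g,f)} .
\end{equation}
The last two terms vanish if $\mu$ is constant. They also vanish under \eqref{eq:B}, because then $K=0$. So the conditions are sufficient.

Conversely, suppose that \eqref{eq:defect} always vanishes. We pass to the completion of $L$ for the weight. There $\sigma=\exp(\ad v_0)$ is an automorphism that commutes with $\partial$ and with every $D_f$. For $k\geq1$ and $0\leq s\leq3$, call $\sigma^sv_k$ a \emph{letter of type $s$}.

These elements generate a Lie algebra freely. Indeed, the elements $\ad(v_0)^mv_k$ with $k\geq1$, $m\geq0$ do so by Lazard elimination \cite[Theorem 0.6]{Reu93}. If we set those with $m\geq4$ to zero, then by Vandermonde the $\sigma^sv_k$ become a basis of the span of the others.

Take $f=\sigma v_k$ and $g=\sigma^2v_l$. Then $K(f,g)=\sigma^2K(f,v_l)$. Each word in $K(f,v_l)$ involves exactly the types $0$ and $1$, so each word in $K(f,g)$ involves exactly the types $2$ and $3$. Likewise, each word in $K(g,f)=\sigma K(g,v_k)$ involves exactly the types $1$ and $3$. Evaluated on $v_a$, the three terms on the right of \eqref{eq:defect} therefore involve exactly the types
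\[
\{0,1,2\},\qquad\{0,2,3\},\qquad\{0,1,3\},
\]
and so they vanish separately.

The coefficients $\widehat f_d$ for $d<k$ and $\widehat g_e$ for $e<l$ are nonzero multiples of different free generators. By \eqref{eq:subst}, the vanishing of the first term for all $k,l$ thus gives \eqref{eq:A}.

Now assume that $\mu$ is not constant. Then $U_{a,1}\neq0$ for some $a$. For otherwise $T_{z\xi}=0$, and \eqref{eq:A} would give $T_{z^d[\xi,\eta]}=0$, hence $U_{a,d}=0$, for all $d\geq1$. In the equation $T_{K(f,g)}v_a=0$ keep only the words that end in a letter of type $2$ or $3$. This gives $\sum_dU_{a,d}\,K(f,g)_d=0$. The $U_{a,d}$ consist of letters of type $0$ and have different weights, so $K(f,g)_1=0$. Hence $E(\widehat f)v_l=0$ for all $k,l$, and \eqref{eq:subst} gives \eqref{eq:B}.
\end{proof}

\section{The uri bracket}\label{sec:uri}

Unless stated otherwise, $\mu=\mu^u$ in this section. We compute in the algebra of Laurent series $\Q\langle V\cup\Xi\rangle((z^{-1}))$. We write $P=P_++P_-$, where $P_+$ is a polynomial in $z$ and $P_-$ contains only negative powers of $z$. Put
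\[
v=\sum_{k\geq1}v_kz^{-k},\qquad \Gamma=\exp(v),\qquad\nabla=\partial+\frac{d}{dz}.
\]
The derivation $\nabla$ commutes with $P\mapsto P_\pm$, and $\nabla v=0$. The coefficients of $\Gamma-1$ are free generators of $\Q\langle V_+\rangle$.

\subsection{The uri multiplicities and the dressing action}

\begin{Lemma}\label{lem:dressing}
For all $F\in\mathcal L[z]$ we have
\begin{equation}\label{eq:dressing}
T_F\Gamma=(\Gamma F\Gamma^{-1})_-\,\Gamma .
\end{equation}
\end{Lemma}

\begin{proof}
Every derivation $D$ satisfies $(D\Gamma)\Gamma^{-1}=\frac{e^{\ad v}-1}{\ad v}(Dv)$. So \eqref{eq:dressing} is equivalent to
\[
T_Fv=\sum_{k,j\geq0}\frac{B_k}{k!\,j!}\,\ad(v)^k\big(\ad(v)^jF\big)_- .
\]
The right hand side has only negative powers of $z$. Its coefficient of $z^{-a}$ is a sum of terms $\ad_\ba(F_d)$ with $|\ba|=a+d$. Let $m=\ell(\ba)$. The pair $(k,j)=(k,m-k)$ contributes if and only if $\alpha_{k+1}+\cdots+\alpha_m>d$. This means $\alpha_1+\cdots+\alpha_k<a$, that is, $k<\ind_a(\ba)$. The total coefficient is thus $B_1(m,\ind_a(\ba))$.
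\end{proof}

Formula \eqref{eq:dressing} is an infinitesimal dressing transformation \cite{STS85}. The first half of the next proof is the standard verification that these transformations form an action.

\begin{Theorem}\label{thm:uri}
For every $t\in\Q$, the multiplicity $\mu^t$ satisfies \eqref{eq:A} and \eqref{eq:B}. In particular, the triple $(\Lie(V),[\cdot,\cdot],\tr_u)$ is a post-Lie algebra.
\end{Theorem}

\begin{proof}
Let $t=1$. It suffices to check both conditions on $\Gamma$. Put $P=\Gamma p\xi\Gamma^{-1}$ and $Q=\Gamma q\eta\Gamma^{-1}$. By \eqref{eq:dressing} we have $T_{p\xi}Q=[P_-,Q]$, and so
\[
T_{p\xi}T_{q\eta}\Gamma=\big([P_-,Q]_-+Q_-P_-\big)\Gamma .
\]
Subtracting the same expression with the roles exchanged, we get
\begin{align*}
[T_{p\xi},T_{q\eta}]\Gamma&=\big([P_-,Q]+[P,Q_-]-[P_-,Q_-]\big)_-\Gamma\\
&=\big([P,Q]-[P_+,Q_+]\big)_-\Gamma=[P,Q]_-\Gamma .
\end{align*}
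This is \eqref{eq:A}. Since $T_{p\xi}$ commutes with $d/dz$ and $\nabla\Gamma=0$, we also have
\[
[\partial,T_{p\xi}]\Gamma=\nabla(P_-\Gamma)=(\Gamma p'\xi\Gamma^{-1})_-\Gamma,
\]
which is \eqref{eq:B}.

For $t\neq0$, the scaling $v_k\mapsto tv_k$ $(k\geq1)$ commutes with $\partial$ and conjugates $T^{\mu^u}_{p\xi}$ into $T^{\mu^t}_{p\xi}$. So both conditions hold for $t\neq0$. They are polynomial in $t$, hence they also hold for $t=0$. The last claim follows from Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The Grossman-Larson product for the uri bracket}

We recall the following from \cite{EFLMK15} and \cite[\S2.1]{BK25}. A post-Lie product on $L$ extends to left factors $A\in\QV$ by
\begin{equation}\label{eq:ext}
\one\tr y=y,\qquad (fA)\tr y=D_f(A\tr y)-(D_fA)\tr y\qquad(f,y\in L).
\end{equation}
For letters $b_1,\ldots,b_r$, the Grossman-Larson product is given by
\begin{equation}\label{eq:glp}
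A\glp b_1\cdots b_r=A_{(1)}(A_{(2)}\tr b_1)\cdots(A_{(r+1)}\tr b_r).
\end{equation}
With this product and the unchanged coproduct, $\QV$ is the enveloping Hopf algebra of $(L,\{\cdot,\cdot\})$. We have $A\tr_uv_0=(A\mid\one)v_0$, so it remains to compute $A\tr_uv_s$ for $s\geq1$.

\begin{Notation}
For $A\in\QV$ and $m\in\ZZ$, define $w_m(A)\in\QV$ by
\[
\sum_{m\in\ZZ}w_m(A)z^{-m}=S(\widehat A_{(1)})\,v\,\widehat A_{(2)} .
\]
For $m\geq1$ this is the formula for $A\tr_av_m$ in \cite[\S4.3]{BK25}.

Let $\mvec\in\ZZ^r$ have the partial sums $s_i=m_1+\cdots+m_i$. We call $\mvec$ \emph{positive} if $s_1,\ldots,s_r>0$. In this case we put
\[
\nu_\mvec=1\big/\#\{1\leq i\leq r\mid s_i<s_j\text{ for all }j>i\},
\]
and otherwise we put $\nu_\mvec=0$. Finally, for $\mvec\in\ZZ^n$ let
\[
\lambda_\mvec=\sum_{\mvec=(\mvec_1,\ldots,\mvec_r)}\frac{(-1)^{n-r}}{\ell(\mvec_1)!\cdots\ell(\mvec_r)!}\;\nu_{(|\mvec_1|,\ldots,|\mvec_r|)},
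\]
where we sum over all ways to cut $\mvec$ into nonempty consecutive pieces.
\end{Notation}

\begin{Theorem}\label{thm:glp}
For $A\in\QV$ and $s\geq1$, we have
\[
A\tr_uv_s=\sum_{n\geq1}\ \sum_{\mvec\in\ZZ^n,\ |\mvec|=s}\lambda_\mvec\,w_{m_1}(A_{(1)})\cdots w_{m_n}(A_{(n)}).
\]
Together with \eqref{eq:glp}, this is a closed formula for $\glp_u$.
\end{Theorem}

The sum is finite, because for a word $B$ the element $w_m(B)$ has weight $m+\wt(B)$ and no constant term. The proof solves a Birkhoff factorization by Atkinson's recursion \cite{Atk63}. Coefficients of a similar kind, depending on the signs of partial sums, are studied in \cite{MNT13}.

\begin{proof}
Let $g_1,\ldots,g_n\in L$. Choose polynomials $G_i$ of degree $\deg\widehat{g_i}$ whose coefficients are pairwise different auxiliary letters. We first claim that
\begin{equation}\label{eq:frozen}
(g_1\cdots g_n)\tr_uv_s=\big(T_{G_1}\cdots T_{G_n}v_s\big)\big|_{G_i=\widehat{g_i}} .
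\end{equation}
Assume this for $n-1$ factors, and apply $D_{g_1}$ to the formula for $(g_2\cdots g_n)\tr_uv_s$. The terms in which $D_{g_1}$ hits a letter outside the substituted coefficients give the right hand side of \eqref{eq:frozen}. The other terms replace one $\widehat{g_i}$ by $D_{g_1}\widehat{g_i}$, which equals $\widehat{D_{g_1}g_i}$ by \eqref{eq:B}. By induction they add up to $D_{g_1}(g_2\cdots g_n)\tr_uv_s$. So \eqref{eq:frozen} follows from \eqref{eq:ext}.

The powers of Lie elements span $\QV$. It therefore suffices to prove the theorem for the grouplike series $A=\exp(\epsilon g)$, where $g\in L$ and $\epsilon$ is a formal variable. Choose $G$ for $g$ as above, and put
\[
\Gamma_\epsilon=e^{\epsilon T_G}\Gamma,\qquad w=e^{-\epsilon G}ve^{\epsilon G}=\sum_mw_mz^{-m},\qquad u=1-e^{-w}=\sum_mu_mz^{-m}.
\]
The substitution $G=\widehat g$ sends $w_m$ to $w_m(A)$. By \eqref{eq:frozen}, it sends $\log\Gamma_\epsilon=e^{\epsilon T_G}v$ to $\sum_s(A\tr_uv_s)z^{-s}$. So we have to express $\log\Gamma_\epsilon$ in terms of $w$. All sums below are finite in each coefficient of $\epsilon^jz^{-s}$. Indeed, in such a coefficient the letters from $V_+$ have total weight at most $s+j\deg G$, and each factor $u$ or $w$ contains at least one of them.

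By \eqref{eq:dressing} we have $T_G\Gamma=\Gamma G-H\Gamma$, where $H=(\Gamma G\Gamma^{-1})_+$. Hence $P=\Gamma_\epsilon e^{-\epsilon G}\Gamma^{-1}$ satisfies
\[
\frac{dP}{d\epsilon}=-(e^{\epsilon T_G}H)\,P,\qquad P|_{\epsilon=0}=1 .
\]
By induction on the power of $\epsilon$ we get $P_-=0$. So the negative part of $\Gamma_\epsilon(1-u)=Pe^{\epsilon G}$ vanishes as well. As $(\Gamma_\epsilon)_+=1$, this says that $\Gamma_\epsilon=1+(\Gamma_\epsilon u)_-$. Iteration gives
\[
\Gamma_\epsilon=1+\sum_{\mvec\text{ positive}}u_{m_1}\cdots u_{m_r}z^{-|\mvec|}.
\]
A concatenation of positive tuples is positive. Conversely, let $\mvec$ be positive and $N=1/\nu_\mvec$. Cutting $\mvec$ into $k$ positive pieces amounts to choosing $k-1$ of the $N-1$ indices $i<r$ with $s_i<s_j$ for all $j>i$. Since
\[
\sum_{k\geq1}\frac{(-1)^{k-1}}k\binom{N-1}{k-1}=\int_0^1(1-x)^{N-1}dx=\frac1N,
\]
we obtain $\log\Gamma_\epsilon=\sum_\mvec\nu_\mvec\,u_{m_1}\cdots u_{m_r}z^{-|\mvec|}$. Inserting $u=\sum_{l\geq1}(-1)^{l-1}w^l/l!$ finishes the proof.
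\end{proof}

\begin{Example}\label{ex:v3v2}
We have $w_0(v_3)=3[v_2,v_1]$ and $w_m(v_3)=0$ for $m<0$. The relevant nonzero coefficients are
\[
\lambda_{(2)}=1,\quad\lambda_{(2,0)}=-\lambda_{(0,2)}=\tfrac12,\quad\lambda_{(1,1,0)}=\lambda_{(0,1,1)}=-\tfrac1{12},\quad\lambda_{(1,0,1)}=\tfrac16 .
\]
Therefore
\[
v_3\tr_uv_2=3[v_2,v_3]+[v_4,v_1]+\tfrac32[v_2,[v_2,v_1]]-\tfrac14[v_1,[v_1,[v_2,v_1]]].
\]
\end{Example}

\subsection{The coproduct for the uri bracket}

The coproduct on $(\QV,\shuffle)$ is defined by $(A\otimes B\mid\Delta_u(C))=(A\glp_uB\mid C)$. We obtain it from the formula for $\Delta_a$ in \cite[\S4.4]{BK25} in two steps. We first allow arbitrary integers as indices in the right tensor factor, and then we contract them with the numbers $\lambda_\mvec$.

\begin{Notation}
Let $Y=\{v_0\}\cup\{y_m\mid m\in\ZZ\}$. The \emph{value} of a nonempty word in $Y$ is $v_0$ for the word $v_0$, it is $\lambda_\mvec v_{|\mvec|}$ for a word $y_{m_1}\cdots y_{m_n}$ with $|\mvec|\geq1$, and it is $0$ otherwise. The linear map $\Lambda:\Q\langle Y\rangle\to\QV$ cuts a word into nonempty blocks in all possible ways and sums the products of their values. We put $\Lambda(\one)=\one$.

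Let $\delta(v_0)=\one\otimes v_0$. For every other nonempty word, let
\begin{multline*}
\delta(v_{k_1}\cdots v_{k_r})=\sum_{i:\,k_i\geq1}\ \sum_{\lvec}(-1)^{|\lvec|}\prod_{j\neq i}\binom{k_j+l_j-1}{l_j}\\
\cdot\big(S(v_{k_1+l_1}\cdots v_{k_{i-1}+l_{i-1}})\shuffle v_{k_{i+1}+l_{i+1}}\cdots v_{k_r+l_r}\big)\otimes y_{k_i-|\lvec|}.
\end{multline*}
Here $\lvec=(l_j)_{j\neq i}$ runs over $\ZZ_{\geq0}^{r-1}$, and $\binom{l-1}{l}$ is $1$ for $l=0$ and $0$ otherwise. The product $\shuffle_\bullet$ shuffles the left tensor factors and concatenates the right ones.
\end{Notation}

\begin{Theorem}\label{thm:coprod}
For every word $C$ in $V$, we have
\[
\Delta_u(C)=(\mathrm{id}\otimes\Lambda)\sum_{n\geq0}\ \sum_{\substack{C=C_0C_1\cdots C_n\\ C_1,\ldots,C_n\neq\one}}(C_0\otimes\one)\shuffle_\bullet\delta(C_1)\shuffle_\bullet\cdots\shuffle_\bullet\delta(C_n).
\]
\end{Theorem}

Only finitely many terms survive, since $\Lambda$ kills every word whose indices have a negative sum.

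\begin{proof}
Write $w_{y_m}=w_m$ and $w_{v_0}(A)=(A\mid\one)v_0$. By \eqref{eq:glp} and Theorem~\ref{thm:glp},
\[
A\glp_uB=\sum_{n\geq0}\ \sum_{b_1,\ldots,b_n\in Y}\big(\Lambda(b_1\cdots b_n)\mid B\big)\,A_{(1)}w_{b_1}(A_{(2)})\cdots w_{b_n}(A_{(n+1)}).
\]
Pair this with $C$ and use that the coproduct of $A$ is dual to $\shuffle$. We get the stated formula with $\sum_{A,b}(w_b(A)\mid C_i)\,A\otimes b$ in place of $\delta(C_i)$, where $A$ runs over words and $b$ over $Y$. To see that these two agree, note that
\[
\big(S(B_{(1)})v_kB_{(2)}\mid v_{k_1}\cdots v_{k_r}\big)=\sum_{i:\,k_i=k}\big(B\mid S(v_{k_1}\cdots v_{k_{i-1}})\shuffle v_{k_{i+1}}\cdots v_{k_r}\big).
\]
We apply this to $B=\widehat A_d$ and $k=m+d\geq1$. The transpose of $A\mapsto\widehat A$ is the substitution $v_k\mapsto\sum_{l\geq0}(-z)^l\binom{k+l-1}{l}v_{k+l}$, which commutes with $S$ and $\shuffle$. This gives $\delta$.
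\end{proof}

The \emph{$k$-level} of a word is its number of letters different from $v_k$. For the ari product, the following was conjectured in \cite[\S4.4]{BK25}.

\begin{Proposition}
Let $\tr_\mu$ be any post-Lie product of the shape \eqref{eq:shape}, and let $A,B,C$ be words with $(A\glp B\mid C)\neq0$. Then for every $k\geq0$, the $k$-level of $B$ is at most that of $C$.
\end{Proposition}

\begin{proof}
For a word $A'$ and a letter $b$, the element $A'\tr b$ equals $b$ if $A'=\one$, and otherwise it lies in $[L,L]$ by \eqref{eq:ext}. No power of $v_k$ occurs in an element of $[L,L]$. So in \eqref{eq:glp} each letter $b_i\neq v_k$ contributes at least one letter different from $v_k$ to $C$.
\end{proof}

\section{Classification of the multiplicities}\label{sec:class}

We now solve the conditions of Proposition~\ref{prop:criterion} by the usual method of deformation theory. We fix the part of length one and remove the remaining freedom by changes of generators, one length at a time.

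\subsection{Changes of generators}

Let $\mathcal G$ be the group of weight-preserving automorphisms $\phi$ of $L_+$ such that $\phi(v_k)-v_k\in[L_+,L_+]$ for all $k$. We extend them by the identity on $v_0$ and $\Xi$. A Lie polynomial in $V_+\cup\{\xi\}$ of degree one in $\xi$ equals $\ad_U(\xi)$ for a unique $U\in\Q\langle V_+\rangle$. So the formula
\[
T^{\phi*\mu}_{p\xi}=\phi\,T^\mu_{p\xi}\,\phi^{-1}
\]
defines an action of $\mathcal G$ on multiplicities. It preserves \eqref{eq:A} and the property of being constant. It also preserves $\mu_{1,(1,1)}$, because every $\phi$ fixes $v_1$ and $v_2$.

By substitution we get $T^{\phi*\mu}_{\phi F}=\phi T^\mu_F\phi^{-1}$ for all $F$. Therefore
\begin{equation}\label{eq:gauge}
\phi(f\tr_\mu g)=\phi f\tr_{\phi*\mu}\phi g\qquad\text{if $\mu$ is constant or $\phi\partial=\partial\phi$.}
\end{equation}

Write $T=\sum_{n\geq1}T^{(n)}$, where $T^{(n)}$ collects the compositions of length $n$. Let $W$ be the span of $V_+$, and define endomorphisms $\tau(p)$ of $W$ by $T^{(1)}_{p\xi}y=[\tau(p)y,\xi]$. The parts of length one of \eqref{eq:A} and \eqref{eq:B} read
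\begin{equation}\label{eq:linear}
\tau(p)\tau(q)=\tau(pq),\qquad[\partial,\tau(p)]=\tau(p').
\end{equation}

\begin{Lemma}\label{lem:linear}
Let $\tr_\mu$ be a post-Lie product. If $\mu$ is constant, it agrees in length one with some $\mu^{V_0}$. Otherwise it agrees in length one with the ari multiplicity.
\end{Lemma}

\begin{proof}
We have $\tau(1)v_a=\epsilon_av_a$, and $\epsilon_a\in\{0,1\}$ by \eqref{eq:linear}. This settles the constant case. Otherwise \eqref{eq:B} holds, and $[\partial,\tau(1)]=0$ shows that all $\epsilon_a$ are equal.

Suppose that $\tau(1)=0$. Then $T^{(1)}=0$. Let $n\geq2$ be minimal with $T^{(n)}\neq0$. The left hand side of \eqref{eq:A} starts in length $2n-1>n$. So $T^{(n)}_{p[\xi,\eta]}=0$ for all $p$, a contradiction.

Hence $\tau(1)=\mathrm{id}$. Write $\tau(z)v_a=r_av_{a+1}$. Then $[\partial,\tau(z)]=\mathrm{id}$ gives $ar_a-(a-1)r_{a-1}=1$. So $r_a=1$ for all $a\geq1$, and $\tau(z^d)v_a=v_{a+d}$.
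\end{proof}

\subsection{The cocycle equations}

Let $n\geq2$. Suppose that $\mu$ and $\tilde\mu$ satisfy \eqref{eq:A} and agree in all lengths less than $n$. Let $c_F$ be the part of length $n$ of $T^\mu_F-T^{\tilde\mu}_F$. Comparing \eqref{eq:A} for $\mu$ and $\tilde\mu$ in length $n$ gives
\begin{equation}\label{eq:cocycle}
[T^{(1)}_{p\xi},c_{q\eta}]-[T^{(1)}_{q\eta},c_{p\xi}]=c_{pq[\xi,\eta]} .
\end{equation}

\begin{Notation}
A word of $n$ letters has the gaps $0,\ldots,n$. Let $c_i(p)\in\operatorname{Hom}(W,W^{\otimes n})$ be the component of $c_{p\xi}|_W$ in which $\xi$ stands in gap $i$. On this space of linear maps we have commuting operators $p_0,\ldots,p_{n+1}$. For $1\leq i\leq n$, the operator $p_i$ applies $\tau(p)$ to the $i$-th tensor factor. The operator $p_0=p_{n+1}$ is precomposition with $\tau(p)$.
\end{Notation}

We identify $\theta\in\operatorname{Hom}(W,W^{\otimes n})$ with the derivation that extends it and kills $v_0$ and $\Xi$. The derivation $T^{(1)}_{p\xi}$ inserts $\xi$ to the right of a letter with a plus sign and to its left with a minus sign. So $[T^{(1)}_{p\xi},\theta]$ has the components $(p_i-p_{i+1})\theta$.

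In the same way we read off two families of equations from \eqref{eq:cocycle}. The words with $\xi$ in gap $i$ and $\eta$ in gap $j\neq i$, and the words with $\xi\eta$ in gap $i$, give
\begin{align}
(p_i-p_{i+1})c_j(q)&=(q_j-q_{j+1})c_i(p),\label{eq:c1}\\
c_i(pq)&=p_ic_i(q)+q_{i+1}c_i(p).\label{eq:c2}
\end{align}

\begin{Lemma}\label{lem:cobound}
Assume in addition one of the following.
\begin{itemize}
\item[(i)] Both $\mu$ and $\tilde\mu$ are constant.
\item[(ii)] Both agree in length one with the ari multiplicity, and $\mu_{1,(1,1)}=\tilde\mu_{1,(1,1)}$.
\end{itemize}
Then there is a weight-preserving map $\theta:W\to W^{\otimes n}\cap L_+$ with $c_{p\xi}=[T^{(1)}_{p\xi},\theta]$ for all $p$.
\end{Lemma}

\begin{proof}
We first find $\theta$ with values in $W^{\otimes n}$.

In case (i) only $p=1$ matters. Fix $a$ and a word $v_\ba$ of depth $n$ and weight $a$. Let $\gamma_i$ be the coefficient of $v_\ba$ in $c_i(1)v_a$. Let $e_i\in\{0,1\}$ be the eigenvalue of $\tau(1)$ on $v_{\alpha_i}$, where $\alpha_0=\alpha_{n+1}=a$. Then \eqref{eq:c1} and \eqref{eq:c2} read
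\[
(e_i-e_{i+1})\gamma_j=(e_j-e_{j+1})\gamma_i,\qquad\gamma_i=(e_i+e_{i+1})\gamma_i .
\]
If all $e_i$ are equal, the second equation gives $\gamma_i=0$ for all $i$. Otherwise the first equation gives a number $x$ with $\gamma_i=(e_i-e_{i+1})x$ for all $i$. We take $0$, respectively $x$, as the coefficient of $v_\ba$ in $\theta v_a$.

In case (ii) we identify $W^{\otimes n}$ with $\Q[z_1,\ldots,z_n]$ by $v_\ba\mapsto\prod_iz_i^{\alpha_i-1}$. For $1\leq i\leq n$, the operator $p_i$ is then multiplication by $p(z_i)$. By \eqref{eq:c2} we have $c_i(1)=0$, and $c_i$ is determined by $\gamma_i=c_i(z)$. By \eqref{eq:c1},
\begin{equation}\label{eq:koszul}
(z_j-z_{j+1})\gamma_1=(z_1-z_2)\gamma_j\qquad(0\leq j\leq n).
\end{equation}
We claim that all values of $\gamma_1$ are divisible by $z_1-z_2$. For $n\geq3$ this follows from $j=2$, since $z_2-z_3$ is prime to $z_1-z_2$. For $n=2$ the case $j=0$ gives
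\[
\gamma_1(v_{a+1})\equiv z_1\gamma_1(v_a)\pmod{z_1-z_2}.
\]
The claim follows by induction, because $\gamma_1(v_1)=-2(\mu_{1,(1,1)}-\tilde\mu_{1,(1,1)})=0$.

Put $\theta=\gamma_1/(z_1-z_2)$. This map preserves the weight, and \eqref{eq:koszul} gives $\gamma_j=(z_j-z_{j+1})\theta$ for all $j$. The maps $p\mapsto(p_j-p_{j+1})\theta$ also satisfy \eqref{eq:c2}. So they agree with the $c_j$.

It remains to get values in $L_+$. Let $\pi:\Q\langle V\cup\Xi\rangle\to\mathcal L$ be the projection along the other symmetric powers of $\mathcal L$ in the Poincar\'e--Birkhoff--Witt decomposition. It preserves the degree in each letter, and it commutes with every derivation of $\mathcal L$. Applying $\pi$ to
\[
c_{p\xi}y=T^{(1)}_{p\xi}\theta y-[\theta\tau(p)y,\xi]\qquad(y\in W)
\]
shows that we may replace $\theta$ by $\pi\theta$.
\end{proof}

\subsection{The list of post-Lie structures}

\begin{Theorem}\label{thm:class}
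Let $\mu$ be a multiplicity. Then $\tr_\mu$ is a post-Lie product if and only if one of the following holds.
\begin{itemize}
\item[(i)] We have $\mu=\phi*\mu^{V_0}$ for some $\phi\in\mathcal G$ and some $V_0\subset V$ containing $v_0$.
\item[(ii)] We have $\mu=\phi*\mu^t$ for some $t\in\Q$ and some $\phi\in\mathcal G$ commuting with $\partial$.
\end{itemize}
In case (ii), $t=2\mu_{1,(1,1)}$ and $\phi$ is unique.

Every such post-Lie product is isomorphic, by a weight-preserving map, to exactly one of the following: an Ihara product with $v_0\in V_0$, the ari product, or the uri product. The last case occurs if and only if $\mu_{1,(1,1)}\neq0$.
\end{Theorem}

\begin{proof}
The constant multiplicity $\mu^{V_0}$ satisfies \eqref{eq:A} by the Jacobi identity. So (i) and (ii) give post-Lie products by Proposition~\ref{prop:criterion}, Theorem~\ref{thm:uri} and \eqref{eq:gauge}.

Conversely, let $\tr_\mu$ be a post-Lie product. By Lemma~\ref{lem:linear}, $\mu$ agrees in length one with $\tilde\mu=\mu^{V_0}$ if it is constant, and otherwise with $\tilde\mu=\mu^t$ for $t=2\mu_{1,(1,1)}$. Note that $\mu^t_{1,(1,1)}=t/2$. Suppose that $\mu$ and $\tilde\mu$ agree in all lengths less than $n$, and take $\theta$ from Lemma~\ref{lem:cobound}. Then $e^{-\theta}\in\mathcal G$, and $e^{-\theta}*\tilde\mu$ agrees with $\mu$ in all lengths up to $n$. We replace $\tilde\mu$ by this multiplicity and continue. The automorphism used at step $n$ is the identity in weights less than $n$. So the product of all of them converges to some $\phi\in\mathcal G$ with $\mu=\phi*\mu^{V_0}$ or $\mu=\phi*\mu^t$.

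Consider the second case. Let $\theta$ be a derivation of $L_+$ with values in $[L_+,L_+]$ which commutes with $T^\mu_{z\xi}$. Its component $\theta_n:W\to W^{\otimes n}$ of lowest depth commutes with $T^{(1)}_{z\xi}$. Hence $(z_1-z_2)\theta_n=0$, and we conclude that $\theta=0$. Since $\mu$ and $\mu^t$ both satisfy \eqref{eq:B}, this applies to $\theta=\phi\partial\phi^{-1}-\partial$. So $\phi$ commutes with $\partial$. If also $\mu=\psi*\mu^t$, it applies to $\theta=\log(\psi\phi^{-1})$. So $\phi$ is unique.

By \eqref{eq:gauge} and the scaling $v_k\mapsto tv_k$, the product $\tr_\mu$ is isomorphic to one in the list, and to $\tr_u$ if $t\neq0$. It remains to separate the members of the list.

The elements of weight at most $2$ generate the subalgebra $\Lie(v_0,v_1,v_2)$ of $(L,[\cdot,\cdot])$. It is closed under each Ihara product, whereas $v_2\tr v_2=[v_1,v_3]$ for ari and uri. For an Ihara product and $k\geq1$, we have $v_k\in V_0$ if and only if $L\tr_IL_k\subset[L,[L,L]]$. Finally, ari and uri are separated by Theorem~\ref{thm:noniso} below, whose proof does not use this section.
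\end{proof}

\begin{Remark}
The automorphism $\phi$ in (ii) cannot be omitted. Identify $W$ with $\Q[z]$ as above. For each $j\geq1$, the map
\[
p\mapsto(z_1-z_2)^{2j-1}\,p^{(2j)}\Big(\frac{z_1+z_2}2\Big)
\]
has antisymmetric values, preserves the weight and commutes with $\partial$. So its exponential is an admissible $\phi$, and the multiplicities in (ii) depend on infinitely many parameters.
\end{Remark}

\section{Comparing the ari and the uri bracket}\label{sec:noniso}

For $f,g$ homogeneous in depth, $\{f,g\}_u$ equals $\{f,g\}_a$ plus terms of higher depth. Burmester and K\"uhn expect no natural morphism between the two Hopf algebras \cite[\S5.2]{BK25}. We exhibit a relation for the ari bracket, and we show with a two-dimensional representation that it does not lift.

\subsection{A relation in weight eight}

Let $N$ be the kernel of $\partial$ on $[L_+,L_+]$. For $n\in N$ we have $n\tr v_a=[v_a,n]$ for $a\geq1$ and for both products. For $\tr_u$ this follows from \eqref{eq:dressing}, as $(\Gamma n\Gamma^{-1})_+=n$. Hence for both products
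\begin{equation}\label{eq:N}
\{f,n\}=f\tr n\qquad(f\in L_+,\ n\in N).
\end{equation}
Put $s=\ad(v_1)$ and
\[
a_j=s^jv_2,\qquad c_j=s^jv_3,\qquad n_1=c_2-2[a_0,a_1],\qquad n_2=sn_1=c_3-2[a_0,a_2].
\]
Then $n_1$, $n_2$ and all $a_j$ with $j\geq1$ lie in $N$. For $*\in\{a,u\}$ we consider the following element of weight $8$:
\[
r_*=3\{c_0,a_3\}_*+3\{a_0,n_2\}_*-10\{c_1,a_2\}_*+4\{c_2,a_1\}_*-20\{n_1,a_1\}_* .
\]

\begin{Lemma}\label{lem:relation}
We have $r_a=0$.
\end{Lemma}

\begin{proof}
From \eqref{eq:shape} we get, for $j=1,2$,
\begin{align*}
c_0\tr_av_1&=0,& c_0\tr_av_2&=3[a_0,c_0]-sv_4,\\
c_j\tr_av_1&=n_j,& c_j\tr_av_2&=[a_0,c_j]+2[a_j,c_0],\\
a_0\tr_av_1&=2a_1,& a_0\tr_av_2&=c_1,\qquad a_0\tr_av_3=sv_4-[a_0,c_0].
\end{align*}
Abbreviate $e_i=[a_{3-i},c_i]$, $x=[a_0,[a_0,a_2]]$ and $y=[a_1,[a_0,a_1]]$. Then $[a_1,n_1]=e_2-2y$ and $[a_0,n_2]=e_3-2x$. The Leibniz rule gives $a_0\tr_aa_2=n_2$ and
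\begin{align*}
c_0\tr_aa_3&=s^3(3[a_0,c_0]-sv_4),\\
a_0\tr_ac_3&=s^4v_4+e_0+3e_1+3e_2-e_3,\\
a_0\tr_an_2&=a_0\tr_ac_3-2[c_1,a_2]-2[a_0,n_2],\\
c_1\tr_aa_2&=2[n_1,a_1]+[n_2,a_0]+s^2([a_0,c_1]+2[a_1,c_0]),\\
c_2\tr_aa_1&=[n_2,a_0]+s([a_0,c_2]+2[a_2,c_0]),\\
n_1\tr_aa_1&=[a_1,n_1].
\end{align*}
By \eqref{eq:N}, the five brackets therefore have the following coefficients.
\[
\begin{array}{c|rrrrrrr}
&s^4v_4&e_0&e_1&e_2&e_3&x&y\\\hline
\{c_0,a_3\}_a&-1&3&9&9&3&0&0\\
\{a_0,n_2\}_a&1&1&5&3&-3&4&0\\
\{c_1,a_2\}_a&0&2&5&2&0&2&4\\
\{c_2,a_1\}_a&0&2&2&1&0&2&0\\
\{n_1,a_1\}_a&0&0&0&1&0&0&-2
\end{array}
\]
The combination of the rows with the coefficients $3,3,-10,4,-20$ is zero.
\end{proof}

\subsection{The obstruction to lifting it}

Let $\varepsilon(A)=(A\mid\one)$, and let $\chi:\Q\langle V_+\rangle\to\Q$ be the algebra homomorphism with
\[
\chi(\Gamma)=\frac{z+1}{z-1}.
\]
Taking logarithms gives $\chi(v_1)=2$, $\chi(v_2)=0$ and $\chi(v_3)=\frac23$. We call a linear form $\omega$ on $\Q\langle V_+\rangle$ a \emph{twisted derivation} if
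\[
\omega(AB)=\chi(A)\omega(B)+\omega(A)\varepsilon(B).
\]
Such a form is determined by its values on the coefficients of $\Gamma-1$, and these can be prescribed freely. From now on, $\omega$ is the twisted derivation with $\omega(\Gamma)=z^{-1}$. Then $\omega(v_1)=1$ and $\omega(v_2+\frac12v_1^2)=0$. So $\omega(v_2)=-1$, and by induction $\omega(a_j)=-2^j$.

\begin{Lemma}\label{lem:omega}
For $f\in L_+$ and $n\in N$, we have $\omega(\{f,n\}_u)=-\chi(f)\omega(n)$. In particular, $\omega(r_u)=16$.
\end{Lemma}

\begin{proof}
The derivation $D_f$ sends letters to commutators, so $\chi D_f=\varepsilon D_f=0$. Hence $\omega D_f$ is a twisted derivation. We compute its value on $\Gamma$ with the algebra homomorphism $\left(\begin{smallmatrix}\chi&\omega\\0&\varepsilon\end{smallmatrix}\right)$. In terms of the polynomials $p=\chi(\widehat f)$ and $q=\omega(\widehat f)$, it sends
\[
\Gamma\mapsto\begin{pmatrix}\frac{z+1}{z-1}&\frac1z\\0&1\end{pmatrix},\qquad
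\widehat f\mapsto\begin{pmatrix}p&q\\0&0\end{pmatrix},\qquad
\Gamma\widehat f\,\Gamma^{-1}\mapsto\begin{pmatrix}p&\frac{z+1}{z-1}q-\frac pz\\0&0\end{pmatrix}.
\]
So \eqref{eq:dressing} gives
\[
\omega(D_f\Gamma)=\frac{2q(1)}{z-1}-\frac{p(0)}z .
\]
Now $p(0)=\chi(f)$, and $\chi-\varepsilon$ is the twisted derivation with value $2/(z-1)$ on $\Gamma$. Therefore
\[
\omega D_f=q(1)(\chi-\varepsilon)-\chi(f)\,\omega .
\]
Both $\chi$ and $\varepsilon$ vanish on $N$, so the first claim follows from \eqref{eq:N}. Since $\chi$ kills $a_0,c_1,c_2,n_1$, we get $\omega(r_u)=-3\chi(v_3)\omega(a_3)=16$.
\end{proof}

\begin{Theorem}\label{thm:noniso}
Put $J_*=\sum_{i=2}^6\{L_i,L_{8-i}\}_*$. Then $\dim J_u>\dim J_a$. Hence $(L,\{\cdot,\cdot\}_a)$ and $(L,\{\cdot,\cdot\}_u)$ are not isomorphic as weight-graded Lie algebras, and $(\QV,\shuffle,\Delta_a)$ and $(\QV,\shuffle,\Delta_u)$ are not isomorphic as weight-graded Hopf algebras.
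\end{Theorem}

\begin{proof}
Let $\gr J_u$ be the span of the parts of lowest depth of the elements of $J_u$. It has the same dimension as $J_u$, and it contains $J_a$. Suppose that $\gr J_u=J_a$.

The ari bracket is graded by the depth and by the number of letters $v_0$. In $L_+$, an element of weight $i\geq2$ has depth at most $i-1$, and the part of depth $i-1$ is spanned by $a_{i-2}$. So $J_a\cap L_+$ vanishes in depth $7$, and in depth $6$ it is spanned by $\{a_0,a_4\}_a$ and $\{a_1,a_3\}_a$.

The element $r_u\in J_u\cap L_+$ has no terms of depth less than $5$, and its part of depth $5$ is $r_a=0$. Its part of depth $6$ thus lies in $\gr J_u=J_a$. Hence for suitable $x,y\in\Q$ the element
\[
r=r_u-x\{a_0,a_4\}_u-y\{a_1,a_3\}_u\in J_u\cap L_+
\]
is homogeneous of depth $7$. It then lies in $J_a\cap L_+$, and so $r=0$. But $\chi(a_0)=\chi(a_1)=0$, so Lemma~\ref{lem:omega} gives $\omega(r)=16$. This contradiction proves the inequality.

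A weight-preserving isomorphism of Lie algebras would map $J_a$ onto $J_u$. An isomorphism of the graded Hopf algebras would induce such an isomorphism on the primitive elements of their graded duals.
\end{proof}

\section{Connection to Ecalle's bimoulds}\label{sec:bimoulds}

We now translate \eqref{eq:dressing} into bimoulds. This links the product $\tr_u$ with the bracket studied in \cite{BKS26,BKa26,BB26}.

\subsection{Lazard elimination and bimoulds}

We use the setting of \cite[\S6]{BK25}. A \emph{bimould} is a finite sequence $A=(A_r)$ of polynomials $A_r\binom{X_1,\ldots,X_r}{Y_1,\ldots,Y_r}$, and the product $\mathrm{mu}$ concatenates the variables. Let $\Cbi$ consist of the elements $C_{k,m}=\ad(v_0)^mv_k$ with $k\geq1$ and $m\geq0$. The map
\[
\rho:\ C_{k_1,m_1}\cdots C_{k_r,m_r}\mapsto X_1^{k_1-1}Y_1^{m_1}\cdots X_r^{k_r-1}Y_r^{m_r}
\]
is an isomorphism from $\Q\langle\Cbi\rangle$ onto the algebra of bimoulds. It turns $\ad(v_0)$ into multiplication by $\sum_iY_i$, the map $A\mapsto\widehat A$ into the shift $X_i\mapsto X_i-z$, and $v$ into $1/(z-X_1)$.

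Let $\Psi$ be the algebra automorphism of $\QV$ given by
\[
\Psi(v_0)=v_0,\qquad\Psi(v)=-\log(1+v).
\]
It commutes with $\ad(v_0)$, and with $\partial$ because $\nabla\Psi(v)=0$. In terms of the map $\log_*$ of \cite[\S6.3]{BK25}, we have $\Psi(C_{k,m})=-m!\log_*(C_{k,m})$. So $\rho\Psi$ and $\rho\circ\log_*$ map $\Lie(\Cbi)$ onto the same space. By loc.\ cit., this is the space $\mathrm{BARI}_{\mathrm{il}}$ of \emph{alternil} bimoulds.

\subsection{The uri bracket on bimoulds}

For a bimould $B$ and a set $I$ of indices, put
\[
B^x_{[i,j]}=B_{j-i+1}\binom{X_i-x,\ldots,X_j-x}{Y_i,\ldots,Y_j},\qquad
\langle B_{[i,j]}\rangle_I=\sum_{s\in I}B^{X_s}_{[i,j]}\prod_{t\in I\setminus\{s\}}\frac1{X_t-X_s}.
\]

\begin{Definition}\label{def:urit}
Let $B_0=0$. We define $\urit(B)$ as the derivation for $\mathrm{mu}$ with the following value on a bimould $A$ of depth one. In depth $l+1\geq2$, with variables indexed by $0,\ldots,l$ and $Y=Y_0+\cdots+Y_l$, it is
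\begin{multline*}
A\binom{X_0}{Y}B^{X_0}_{[1,l]}-A\binom{X_l}{Y}B^{X_l}_{[0,l-1]}\\
+A\binom{X_0}{Y}\sum_{r=1}^{l-1}\Big(\langle B_{[r+1,l]}\rangle_{\{0,\ldots,r\}}-\langle B_{[r,l-1]}\rangle_{\{0,\ldots,r-1,l\}}\Big).
\end{multline*}
\end{Definition}

This is the formula of \cite[\S6.3]{BK25} with two amendments. The index $i+l+1$ in its last line has to be $i+l-1$. Also, the first line above is $-\mathrm{arit}(B)(A)$ in Ecalle's convention. This is the sign that gives a post-Lie product, as noted in \cite[\S2.2]{BKS26}.

The uri bracket of K\"uhn and Schneps has the following description, which we take from \cite[\S3.3]{BB26}; see also \cite[\S\S4--5]{BKa26}. Define $B^\flat$ by $B^\flat_0=0$ and
\begin{equation}\label{eq:flat}
B^\flat_r=-B_r+\frac{(B^\flat)^0_{[2,r]}-(B^\flat)^{X_1}_{[2,r]}}{X_1}+\frac{B^0_{[1,r-1]}-B^{X_r}_{[1,r-1]}}{X_r}.
\end{equation}
Let $E_B$ be the derivation whose value on $A$ of depth one is, in the above notation,
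\[
A\binom{X_l}{Y}B^{X_l}_{[0,l-1]}+A\binom{X_0}{Y}(B^\flat)^{X_0}_{[1,l]} .
\]
Then $\uri(A,B)=E_B(A)-E_A(B)+[A,B]_{\mathrm{mu}}$.

\begin{Theorem}\label{thm:bimoulds}
The map $\rho\Psi$ is an isomorphism of post-Lie algebras
\[
(\Lie(\Cbi),[\cdot,\cdot],\tr_u)\to(\mathrm{BARI}_{\mathrm{il}},[\cdot,\cdot]_{\mathrm{mu}},\urit),
\]
and it sends $\{\cdot,\cdot\}_u$ to $\uri$.
\end{Theorem}

\begin{proof}
Let $f\in\Lie(\Cbi)$. Put $D=\Psi D_f\Psi^{-1}$, $F=\widehat{\Psi f}$, $B=\rho\Psi f$ and $M=1+v$. As $\Psi(\Gamma)=M^{-1}$, formula \eqref{eq:dressing} becomes $D(M^{-1})=(M^{-1}FM)_-M^{-1}$. Equivalently,
\begin{equation}\label{eq:MH}
Dv=MH-FM,\qquad H=(M^{-1}FM)_+=F+\sum_{r\geq1}(-1)^r(v^rF-v^{r-1}Fv)_+ .
\end{equation}
The series $Dv$ has only negative powers of $z$. So the negative and the polynomial part of \eqref{eq:MH} are
\begin{equation}\label{eq:parts}
Dv=(vH-Fv)_-,\qquad H=F+(Fv)_+-(vH)_+ .
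\end{equation}
For a polynomial $P$ and a set $I\ni0$ of $r+1$ indices, partial fractions give
\[
\Big(\frac{P(z)}{z-X}\Big)_-=\frac{P(X)}{z-X},\qquad
\Big(\frac{(-1)^rP(z)}{\prod_{t\in I\setminus\{0\}}(z-X_t)}\Big)_+\Big|_{z=X_0}=\sum_{s\in I}\frac{P(X_s)}{\prod_{t\in I\setminus\{s\}}(X_t-X_s)} .
\]
Apply $\rho$ to the first equation of \eqref{eq:parts} and insert the expansion of $H$. We obtain exactly Definition~\ref{def:urit} for $A=1/(z-X)$. So $\rho D\rho^{-1}$ and $\urit(B)$ agree on all $\rho(v_k)$. Both commute with multiplication by $\sum_iY_i$. So they agree on all $\rho(C_{k,m})$, and as derivations they are equal. This proves the first claim.

Since $\nabla H=0$, we have $H=\widehat h$ for $h=H|_{z=0}$. At $z=0$, the polynomial part of $P(z)/(z-X)$ equals $(P(X)-P(0))/X$. So the second equation of \eqref{eq:parts} says that $-\rho(h)$ satisfies \eqref{eq:flat}, that is, $\rho(h)=-B^\flat$. The first equation now gives $\urit(B)=-E_B$, which proves the second claim.
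\end{proof}

\begin{Remark}
The conjecture in \cite[\S6.3]{BK25} is stated for $\rho\circ\log_*$. Theorem~\ref{thm:bimoulds} proves it after rescaling the generators $C_{k,m}$ by $-m!$. The sign is necessary for $\urit$ as defined above. Without it, $\urit$ corresponds to the multiplicity $\mu^t$ with $t=-1$, for which the coefficient $\frac32$ in Example~\ref{ex:v3v2} becomes $-\frac32$.
\end{Remark}

By \cite[Theorems A and B]{BKa26}, the swap invariant elements of $\mathrm{BARI}_{\mathrm{il}}$ that are even in depth one form a Lie algebra $\mathfrak B$ for $\uri$, and $\mathfrak B$ is isomorphic to $\mathfrak{bm}_0$. Theorem~\ref{thm:bimoulds} transfers their result to the post-Lie setting.

\begin{Corollary}
The space $(\rho\Psi)^{-1}(\mathfrak B)$ is a Lie subalgebra of $(\Lie(V),\{\cdot,\cdot\}_u)$ isomorphic to $\mathfrak{bm}_0$.
\end{Corollary}

\appendix
\section{The threshold shuffle identities}\label{app}

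We recall the identities of \cite[\S A.2]{BK25} and determine all their solutions. In this appendix compositions may be empty. We put $\overline\ba=(-1)^n(\alpha_n,\ldots,\alpha_1)$, where the sign is a coefficient, and we extend all expressions linearly to formal sums of compositions. For a multiplicity $\mu$ we abbreviate
\[
M^d_a(\ba,\bb,\bg)=\mu_{|\bb|-d,\bb}\;\mu_{a,(\ba,|\bb|-d,\bg)} .
\]

\begin{Definition}
A multiplicity $\mu$ satisfies the \emph{threshold shuffle identities} if the following holds for all $d_1,d_2\geq0$ and all compositions $\bs,\bh,\bt$ with $\bt\neq\emptyset$. The sums run over all decompositions $\bs=(\bs_1,\bs_2)$, $\bh=(\bh_1,\bh_2)$ and, in (ii), $\bt=(\bt_1,\bt_2)$.

(i) For $a=|\bs|+|\bh|-d_1-d_2$,
\[
\mu_{a,\bs\shuffle\bh}=\sum\Big(M_a^{d_1}(\bs_1\shuffle\bh_1,\bs_2,\bh_2)+M_a^{d_2}(\bs_1\shuffle\bh_1,\bh_2,\bs_2)\Big).
\]

(ii) For $a=|\bs|+|\bt|+|\bh|-d_1-d_2$,
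\[
0=\sum\Big(M_a^{d_1}(\bs_1\shuffle\overline{\bh_2},\,\bs_2\shuffle\overline{\bt_1},\,\bt_2\shuffle\overline{\bh_1})+M_a^{d_2}(\bs_1\shuffle\overline{\bh_2},\,\bt_2\shuffle\overline{\bh_1},\,\bs_2\shuffle\overline{\bt_1})\Big).
\]
\end{Definition}

We have made two conventions explicit, namely $\bt\neq\emptyset$ and $\mu_{a,\ba}=0$ for $a\leq0$. They are the ones under which the identities arise in \cite[\S5.2]{BK25}.

\begin{Lemma}\label{lem:threshold}
The threshold shuffle identities are equivalent to \eqref{eq:A}.
\end{Lemma}

\begin{proof}
For $a\leq0$ all terms vanish, so let $a\geq1$. By the Leibniz rule,
\[
[T_{z^{d_1}\xi},T_{z^{d_2}\eta}]v_a=\sum\big(M_a^{d_1}(\ba,\bb,\bg)+M_a^{d_2}(\ba,\bg,\bb)\big)\ad_\ba[\ad_\bb\xi,\ad_\bg\eta],
\]
summed over $|\ba|+|\bb|+|\bg|=a+d_1+d_2$. Condition \eqref{eq:A} says that this equals $\sum\mu_{a,\ba}\ad_\ba[\xi,\eta]$, summed over $|\ba|=a+d_1+d_2$. Both sides change their sign when $(\xi,d_1)$ and $(\eta,d_2)$ are exchanged. So it suffices to compare the words in which $\xi$ precedes $\eta$. In $\ad_\ba[\ad_\bb\xi,\ad_\bg\eta]$ these words form the sum
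\[
(v_\ba)_{(1)}(v_\bb)_{(1)}\,\xi\,S\big((v_\bb)_{(2)}\big)(v_\bg)_{(1)}\,\eta\,S\big((v_\bg)_{(2)}\big)S\big((v_\ba)_{(2)}\big).
\]
The coproduct is dual to $\shuffle$, and $S(v_\ba)=v_{\overline\ba}$. So the coefficient of $v_\bs\,\xi\eta\,S(v_\bh)$ gives (i), and the coefficient of $v_\bs\,\xi\,v_\bt\,\eta\,v_\bh$ gives (ii).
\end{proof}

\begin{Theorem}\label{thm:threshold}
Let $B(m,n)$, $1\leq n\leq m$, be numbers with $B(1,1)=1$. The multiplicity $\mu_{a,\ba}=B(\ell(\ba),\ind_a(\ba))$ satisfies the threshold shuffle identities if and only if
\[
B(m,n)=\frac{t^{m-1}}{m!}\sum_{k=0}^{n-1}\binom mkB_k\qquad\text{for all }1\leq n\leq m,
\]
where $t=2B(2,1)$. In particular, the uri multiplicities satisfy these identities.
\end{Theorem}

\begin{proof}
The displayed values give $\mu=\mu^t$, which is a solution by Theorem~\ref{thm:uri} and Lemma~\ref{lem:threshold}.

Conversely, let $\mu$ be a solution and put $\tilde\mu=\mu^t$. Suppose that they first differ in length $n\geq2$, and let $b_j=B(n,j)-t^{n-1}B_1(n,j)$. We are in case (ii) of Lemma~\ref{lem:cobound}, and we use its notation.

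If $|\ba|=a$, then $\ind_a(\ba)=\ell(\ba)$. So $c_\xi v_n=b_n\ad(v_1)^n\xi$, and $c_i(1)=0$ gives $b_n=0$. If $|\ba|=a+1$ and $\ell(\ba)=n$, then $\ind_a(\ba)$ is $n-1$ for $\alpha_n=1$ and $n$ otherwise. Hence $c_{z\xi}$ is proportional to $b_{n-1}$, and
\[
c_{z\xi}v_{n-1}=b_{n-1}\ad(v_1)^n\xi .
\]
The component of this element in gap $1$ is $(-1)^{n-1}nb_{n-1}v_1^n$. By Lemma~\ref{lem:cobound} it also equals $(z_1-z_2)\theta v_{n-1}$. This is zero, because no word of weight $n-1$ has depth $n$. So $b_{n-1}=0$ and $c_{z\xi}=0$. Now \eqref{eq:c2} gives $c=0$, a contradiction.

Thus $\mu=\mu^t$. Taking $\ba=(1,\ldots,1)$ of length $m$ and $a=n$ gives the value of $B(m,n)$.
\end{proof}

\end{document}
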